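# Optimal Replicable Testing from High-Probability Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tester is $\rho$-replicable if, for every input distribution, two runs with the same seed and fresh samples agree with probability $1-\rho$. Diakonikolas, Gao, Kane, Liu, and Ye noticed that known bounds for replicable testing resemble the optimal bounds for ordinary testing with error probability $e^{-1/\rho^2}$. They asked whether there is a generic reduction in either direction.

We settle both directions in terms of sample complexity. For every testing problem, an $m$-sample tester with error $e^{-1/\rho^2}$ yields a $\rho$-replicable tester with $O(m+\rho^{-2})$ samples. The converse is false: for some property of discrete distributions, error $e^{-1/\rho^2}$ costs a factor $\Omega(\rho^{-1/5})$ more than $\rho$-replicability. The converse becomes true if replicability is also required for independent samples that are not identically distributed. As applications, we determine up to constant factors the sample complexity of replicable Gaussian mean testing and of replicable independence testing, which resolves two further open questions.

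## 1 Introduction

### 1.1 Background and Motivation

A hypothesis tester must be correct when its input distribution lies in one of two given classes. On other inputs it may behave like a coin flip, so two researchers studying the same source can reach opposite conclusions. Replicability, defined by Impagliazzo, Lei, Pitassi, and Sorrell [ILPS22], excludes this. It asks that two runs sharing a random seed agree with probability $1-\rho$, whatever the input distribution.

Any $m$-sample tester can be made replicable with $O(m/\rho^2)$ samples, by running a replicable coin tester on its outputs [ILPS22, HIK+24, AAC+26]. This overhead is often wasteful. Better bounds are known for uniformity, closeness, independence, and Gaussian mean testing [LY24, DGKLY25, AAC+26], each through an analysis of a particular statistic. The difficulty is that the statistic must concentrate on every distribution, including those outside both classes.

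These bounds follow a pattern. Diakonikolas, Gouleakis, Kane, Peebles, and Price [DGKPP21] found the optimal sample complexity of closeness and independence testing with error probability $\delta$. As observed in [DGKLY25], replacing $\log(1/\delta)$ by $\rho^{-2}$ in those formulas gives the known replicable upper bounds, up to logarithms. That paper leaves open whether a generic reduction explains the pattern.

**Question 1.1.** *Does every tester with error probability $e^{-1/\rho^2}$ yield a $\rho$-replicable tester with comparable sample complexity? Does the converse hold?*

### 1.2 Our Contributions

We work with arbitrary testing problems.

**Definition 1.1.** A *testing problem* consists of two disjoint nonempty sets of distributions on a domain $\mathcal X$, the *completeness* and *soundness* cases. A tester $A(X;r)$ with seed $r$ has *error* $\delta$ if, given i.i.d. samples $X$, it outputs YES in the first case and NO in the second with probability at least $1-\delta$. An $m$-sample tester is:

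- *$\rho$-replicable* if $\Pr[A(X;r)\ne A(X';r)]\le\rho$ for every distribution $p$ on $\mathcal X$ and independent $X,X'\sim p^m$;
- *$\rho$-product-replicable* if the same holds with $p^m$ replaced by any product $p_1\times\dots\times p_m$.

Let $\mathsf H(\delta)$ be the least number of samples used by a tester with error $\delta$. Let $\mathsf R(\rho,\delta)\le\mathsf R^{\otimes}(\rho,\delta)$ be the corresponding minima over $\rho$-replicable and $\rho$-product-replicable testers.

Throughout, $\delta\le1/3$, $\rho$ is at most a sufficiently small universal constant, and
$$L=\rho^{-2}+\log(1/\delta).$$
Our main result answers the first half of Question 1.1.

**Theorem 1.2 (Generic Reduction).** *For every testing problem,*
$$\mathsf R(\rho,\delta)\le \mathsf R^{\otimes}(\rho,\delta)=O\big(\mathsf H(e^{-L})+L\big).$$

An additive $\rho^{-2}$ is necessary for every problem (Corollary 6.2). For product replicability the reduction is always optimal.

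**Theorem 1.3 (Equivalence for Product Replicability).** *For every testing problem,*
$$\mathsf R^{\otimes}(\rho,1/3)=\Theta\big(\mathsf H(e^{-1/\rho^2})+\rho^{-2}\big).$$

Under the standard definition, the second half of Question 1.1 has a negative answer, even if logarithmic losses are allowed.

**Theorem 1.4 (No Generic Converse).** *For every $\rho$ there are an $\epsilon>0$ and a property $\mathcal P$ of distributions on a domain of size $\mathrm{poly}(1/\rho)$ such that testing $p\in\mathcal P$ against $d_{TV}(p,\mathcal P)\ge\epsilon$ satisfies*
$$\mathsf H(e^{-1/\rho^2})=\Omega(\rho^{-1/5})\cdot\mathsf R(\rho,1/3).$$

Our first application is Gaussian mean testing, the task of distinguishing $\mathcal N(0,I_d)$ from $\mathcal N(\mu,I_d)$ with $\|\mu\|_2\ge\alpha$. The best previous upper bound [AAC+26] was
$$\tilde O\left(\frac{\sqrt d}{\alpha^2\rho}+\frac{\sqrt d}{\alpha\rho^2}+\frac1{\alpha^2\rho^2}\right),$$
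and that paper asks whether the middle term is needed. We remove this term and the logarithms, matching their lower bound.

**Theorem 1.5 (Gaussian Mean Testing).** *For $0<\alpha\le1$,*
$$\mathsf R(\rho,0.01)=\Theta\left(\frac{\sqrt d}{\alpha^2\rho}+\frac1{\alpha^2\rho^2}\right).$$

Our second application is independence testing, the task of deciding whether a distribution on $[n_1]\times[n_2]$ is a product or is $\epsilon$-far from every product in total variation distance. For constant $\delta$, [DGKLY25] proved the upper bound below up to logarithmic factors and conjectured that it is nearly optimal. We remove the logarithms and prove the conjecture.

**Theorem 1.6 (Independence Testing).** *For $n_1\ge n_2\ge2$ and $0<\epsilon\le1/100$,*
$$\mathsf R(\rho,\delta)=\Theta\left(\frac{n_1^{2/3}n_2^{1/3}L^{1/3}}{\epsilon^{4/3}}+\frac{\sqrt{n_1n_2L}}{\epsilon^2}+\frac{L}{\epsilon^2}\right).\tag{1}$$

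These results concern sample complexity. The reduction makes $e^{O(L)}$ calls to the given tester, whereas the testers of [DGKLY25, AAC+26] run in polynomial time. We do not know whether the bounds of Theorems 1.5 and 1.6 can be attained in time polynomial in $1/\rho$.

### 1.3 Overview of Techniques

**The reduction.** Our starting point is the idea behind the independence tester of [DGKPP21]. That tester draws one pool of samples and repeatedly re-randomizes how the pool is used. One guarantee is proved for *every* pool, using only the randomness of the split. The sampling distribution enters only in the proof of correctness. This division suits replicability, where nothing is known about the input.

We run an arbitrary tester with error $e^{-\Lambda}$ on a random half of the pool. Let $F$ be its acceptance probability given the pool. Then $\log(1/F)$ has a gap of order $\Lambda$ between the two cases. Moreover, conditioning the random half on an event of probability $e^{-\Lambda}$ creates total squared bias only $O(\Lambda)$. This suggests that $\log(1/F)$ has variance $O(\Lambda)$, however large the pool is.

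The suggestion is false, because deleting one sample can send $F$ to zero. However, deleting a sample can at most double $F$. We exploit this asymmetry by splitting twice, taking an arithmetic mean in the inner split and a *harmonic* mean in the outer one. The resulting statistic has gap $\Omega(\Lambda)$ and variance $O(\Lambda)$ under every product measure. A random threshold then gives $\rho=O(\Lambda^{-1/2})$.

**The two converses.** A random selection from a fixed pool has a product law, so a product-replicable tester is stable on every pool. Two rounds of averaging turn this into sub-Gaussian concentration. An ordinary replicable tester need not be stable on atypical pools. Our counterexample has two clusters of distributions. It is cheap to verify that the input is near one of them, and once this is verified, replicability only requires identifying the cluster with error $O(\rho)$.

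**Lower bounds.** We interpolate between hard ensembles of the type used in [DK16]. As in [DGKLY25], we relate the tester's behavior on a mixture to its behavior on individual distributions through a resampling chain. We use the spectral gap of this chain in place of its mixing time, which avoids logarithmic losses.

### 1.4 Prior and Concurrent Work

Liu and Ye [LY24] gave a nearly optimal replicable uniformity tester. The works closest to ours are [DGKLY25] and [AAC+26]. Both prove nearly tight bounds for uniformity and closeness. The independence tester of [DGKLY25] averages the statistic of [DGKPP21] over splits of the sample, following [ADKR19], and bounds its variance by the Efron–Stein inequality. Its analysis depends on the collision structure of that statistic. The framework of [AAC+26] makes a statistic replicable when bounds on its mean and variance are supplied. Our reduction constructs such a statistic from the error guarantee alone.

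Other general transformations derive replicability from differential privacy [BGH+23], or compose replicable algorithms and boost their success probability [BBE+26]. Random thresholds go back to [ILPS22]. The entropy step in Lemma 3.3 comes from the proof of Chang's inequality in [IMR14]. Section 4 uses standard noise-operator interpolation, and Section 5 uses the familiar device of enforcing equality along an expander.

### 1.5 Organization

Section 2 collects the facts we cite. Section 3 proves Theorems 1.2 and 1.5 and the upper bound in Theorem 1.6. Sections 4 and 5 prove Theorems 1.3 and 1.4. Section 6 proves the lower bound in Theorem 1.6.

## 2 Preliminaries

Logarithms are natural, and domains are standard Borel spaces. The triangular discrimination is $\Delta(P,Q)=\int (dP-dQ)^2/(dP+dQ)$. We use the standard inequalities
$$\Delta\le\min\{2,\ \chi^2,\ 2\,\mathrm{KL}\},\qquad d_{TV}\le\tfrac12\sqrt{\chi^2}.$$
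Majority voting gives $\mathsf H(\delta^C)=O(C)\,\mathsf H(\delta)$ for $C\ge1$. The function $\psi(t)=3t^2-2t^3$ satisfies, on $[0,1]$,
$$\psi'(t)=6t(1-t),\qquad|\psi(t)-t|\le t(1-t).\tag{2}$$

**Definition 2.1.** A function $u:\mathcal X^k\to\mathbb R$ is *$\sigma$-stable* if there are functions $u_1,\dots,u_k$, with $u_j$ not depending on coordinate $j$, such that $\sum_j(u(x)-u_j(x))^2\le\sigma^2$ for every $x$.

**Fact 2.2 (Efron–Stein; [BLM13, Theorem 3.1]).** *A bounded $\sigma$-stable function of independent random variables has variance at most $\sigma^2$.*

**Fact 2.3 ([Tsy09, Lemma 2.6]).** *If a test distinguishes $P$ from $Q$ with error at most $\delta$ under each, then $\mathrm{KL}(P\|Q)\ge\log(1/(4\delta))$.*

**Fact 2.4 ([AG76]).** *Let $W$ be the channel that flips a bit with probability $(1-c)/2$. For all distributions $P,Q$ on one bit, $\mathrm{KL}(PW\|QW)\le c^2\,\mathrm{KL}(P\|Q)$.*

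**Fact 2.5 ([DGKPP21]).** *For independence testing, $\mathsf H(\delta)$ is given by the right side of (1) with $\log(1/\delta)$ in place of $L$.*

**Fact 2.6 ([AAC+26]).** *For Gaussian mean testing with $\alpha\le1$, $\mathsf R(\rho,0.01)=\Omega\big(\sqrt d/(\alpha^2\rho)+1/(\alpha^2\rho^2)\big)$.*

## 3 Generic Replicable Tester

We write $\mathbf E_{J\subseteq I}$ for the average over all subsets $J$ of $I$.

> **Algorithm 1: Replicate$(A)$**
>
> **Input:** an $m$-sample tester $A$ with error $\eta=e^{-\Lambda}$, where $\Lambda\ge1$.
>
> 1. Draw a pool of $N=8m+\lceil32\Lambda\rceil$ samples.
> 2. For $J\subseteq[N]$, let $a(J)$ be the probability that $A$ outputs YES on the first $m$ samples indexed by $J$. Set $a(J)=0$ if $|J|<m$.
> 3. For $I\subseteq[N]$, let $F(I)=\eta+\mathbf E_{J\subseteq I}[a(J)]$.
> 4. Compute $Z=\log\mathbf E_{I\subseteq[N]}[1/F(I)]$.
> 5. Use the seed to draw $t$ uniformly from $[\Lambda/3,2\Lambda/3]$. Return YES if $Z\le t$, and NO otherwise.

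**Theorem 3.1.** *Algorithm 1 has error at most $3e^{-\Lambda/3}$ and is $(13/\sqrt\Lambda)$-product-replicable.*

We first show that $Z$ separates the two cases for a random pool. We then show that it is stable on every pool.

### 3.1 Bounding the Expectation Gap

**Lemma 3.2.** *In the completeness case, $\mathbf E[e^Z]\le3$. In the soundness case, $\mathbf E[e^{-Z}]\le2\eta$.*

*Proof.* Choose $I\subseteq[N]$ and then $J\subseteq I$ uniformly. Then $|J|\sim\mathrm{Bin}(N,1/4)$, so a Chernoff bound gives $\Pr[|J|<m]\le e^{-N/32}\le\eta$. The set $J$ is independent of the pool. Hence $\mathbf E[1-a(J)]\le2\eta$ in the completeness case and $\mathbf E[a(J)]\le\eta$ in the soundness case.

For $w\in[0,1]$, convexity gives
$$\frac1{\eta+w}\le\frac w{1+\eta}+\frac{1-w}\eta\le1+\frac{1-w}\eta.$$
Taking $w=\mathbf E_{J\subseteq I}[a(J)]$ and averaging proves the first claim. For the second, Jensen's inequality gives $e^{-Z}\le\mathbf E_{I\subseteq[N]}[F(I)]$, whose expectation is at most $2\eta$. ∎

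### 3.2 Concentration of Test Statistic: Proof of Theorem 3.1

**Lemma 3.3.** *As a function of the pool, $Z$ is $3\sqrt\Lambda$-stable.*

*Proof.* Fix any pool. Let $Z_i=\log\mathbf E_{I\subseteq[N]\setminus\{i\}}[1/F(I)]$, which does not depend on sample $i$. Define a probability distribution on subsets of $[N]$ by
$$\nu(I)=\frac{2^{-N}e^{-Z}}{F(I)},$$
and let $\nu_i=\Pr_{I\sim\nu}[i\notin I]$. By definition, $e^{Z_i-Z}=2\nu_i$.

For $i\notin I$, half of the subsets of $I\cup\{i\}$ are subsets of $I$, so $F(I\cup\{i\})\ge F(I)/2$. Thus $\nu(I\cup\{i\})\le2\nu(I)$, and therefore $\nu_i\ge1/3$. The logarithm is $(3/2)$-Lipschitz on $[2/3,2]$, so
$$|Z-Z_i|=|\log(2\nu_i)|\le3\,|\nu_i-1/2|.\tag{3}$$

Let $U$ be the uniform distribution on subsets of $[N]$. Since $\eta\le F\le1+\eta$, we have $\nu(I)/U(I)\le(1+\eta)/\eta$. Hence $\mathrm{KL}(\nu\|U)\le\Lambda+1\le2\Lambda$. Pinsker's inequality and subadditivity of entropy give
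$$2\sum_i(\nu_i-1/2)^2\le\sum_i\mathrm{KL}\big(\mathrm{Ber}(\nu_i)\,\|\,\mathrm{Ber}(1/2)\big)\le\mathrm{KL}(\nu\|U)\le2\Lambda.$$
With (3), this yields $\sum_i(Z-Z_i)^2\le9\Lambda$. ∎

*Proof of Theorem 3.1.* Apply Markov's inequality to Lemma 3.2. In the completeness case $\Pr[Z>\Lambda/3]\le3e^{-\Lambda/3}$, and in the soundness case $\Pr[Z\le2\Lambda/3]\le2e^{-\Lambda/3}$.

Now let $Z,Z'$ be computed from two independent pools with the same product law. Lemma 3.3 and Fact 2.2 give $\mathbf E|Z-Z'|\le\sqrt{18\Lambda}$. The runs disagree only if $t$ lies between $Z$ and $Z'$. This has probability at most $3\sqrt{18\Lambda}/\Lambda\le13/\sqrt\Lambda$. ∎

*Proof of Theorem 1.2.* Apply Theorem 3.1 with $\Lambda=169L$, and use $\mathsf H(e^{-169L})=O(\mathsf H(e^{-L}))$. ∎

The averages in Steps 3 and 4 can be replaced by $\mathrm{poly}(1/\eta)$ random trials on the same pool. By Hoeffding's inequality this estimates $Z$ within $\pm1$ except with probability $\eta$, which changes only the constants in Theorem 3.1. Thus $e^{O(L)}$ calls to $A$ suffice.

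### 3.3 Sample-Optimal Gaussian Mean and Independence Testers

The upper bound in Theorem 1.6 follows from Theorem 1.2 and Fact 2.5.

*Proof of Theorem 1.5.* Write $m^{-1/2}\sum_{i\le m}X_i=G+\sqrt m\,\mu$, where $G\sim\mathcal N(0,I_d)$. Output YES if the squared norm of this vector is at most $d+m\alpha^2/2$. For $\ell=L+2$, each of the inequalities
$$\|G\|^2\le d+2\sqrt{d\ell}+2\ell,\qquad\|G\|^2\ge d-2\sqrt{d\ell},\qquad\langle G,\mu\rangle\ge-\sqrt{2\ell}\,\|\mu\|$$
fails with probability at most $e^{-\ell}$ (the first two by [LM00, Lemma 1]). When all three hold and $m\alpha^2\ge C(\sqrt{d\ell}+\ell)$ for a large constant $C$, the answer is correct. Thus $\mathsf H(e^{-L})=O((\sqrt{dL}+L)/\alpha^2)$. Theorem 1.2 gives the upper bound, and Fact 2.6 gives the lower bound. ∎

## 4 High-Probability Testers from Product Replicability

This section proves Theorem 1.3. We view $2k$ samples as $k$ pairs, $x=(x_{j,0},x_{j,1})_{j\le k}$. For $b\in\{0,1\}^k$, the vector $x_b=(x_{j,b_j})_{j\le k}$ selects one sample from each pair. Averages over $b$ are uniform.

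### 4.1 A Stable Statistic

**Lemma 4.1.** *Let $A$ be an $m$-sample $\rho$-product-replicable tester with error $1/3$. There is a $3\sqrt2\rho$-stable function $u:\mathcal X^{2m}\to[0,1]$ with $\mathbf E[u]\ge5/8$ in the completeness case and $\mathbf E[u]\le3/8$ in the soundness case.*

*Proof.* Define
$$F_r(x)=\Pr_b[A(x_b;r)=\mathrm{YES}],\qquad u(x)=\mathbf E_r[\psi(F_r(x))].$$
For every fixed $x$, the vector $x_b$ has a product law, so $\mathbf E_r[F_r(1-F_r)]\le\rho/2$. By (2), $|u-\mathbf E_r[F_r]|\le\rho/2$. This gives the bounds on $\mathbf E[u]$.

Let $F_r^{j,c}$ be the probability defining $F_r$, conditioned on $b_j\ne c$. Then $u_{j,c}=\mathbf E_r[\psi(F_r^{j,c})]$ does not depend on $x_{j,c}$. Up to sign, $F_r^{j,c}-F_r$ is the $j$th degree-one Fourier coefficient of the indicator that $A(x_b;r)=\mathrm{YES}$. Bessel's inequality gives
$$\sum_{j,c}(F_r^{j,c}-F_r)^2\le2F_r(1-F_r)\le1/2.$$
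Also $F_r^{j,c}\le2F_r$ and $1-F_r^{j,c}\le2(1-F_r)$. So $0\le\psi'\le12F_r(1-F_r)$ between $F_r$ and $F_r^{j,c}$. The vector $(\psi(F_r^{j,c})-\psi(F_r))_{j,c}$ therefore has Euclidean norm at most $6\sqrt2F_r(1-F_r)$. Average over $r$ and use the triangle inequality. ∎

### 4.2 Concentration: Proof of Theorem 1.3

One more round of averaging upgrades stability to a Gaussian tail bound.

**Lemma 4.2.** *Let $u:\mathcal X^k\to[0,1]$ be $\sigma$-stable, and let $v(x)=\mathbf E_b[u(x_b)]$. Under any $p^{2k}$ and for $t>0$, each of the events $v-\mathbf E[v]\ge t$ and $v-\mathbf E[v]\le-t$ has probability at most $\exp(-t^2/(16\sigma^2))$.*

Let $E_j$ be the operator that averages coordinate $j$ over $p$. For a bounded density $g$ with respect to $p^k$, define
$$\mathcal I(g)=\sum_j\mathbf E_{p^k}\big[g\log(g/E_jg)\big].$$

**Claim 4.3.** *We have $|\mathbf E_{p^k}[ug]-\mathbf E_{p^k}[u]|\le4\sigma\sqrt{\mathcal I(g)}$.*

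*Proof.* Let $g_s=\prod_i(s\,\mathrm{Id}+(1-s)E_i)g$. These are densities, with $g_0=1$ and $g_1=g$. Let $h_j$ be defined like $g_s$ but with the factor $i=j$ omitted. Then
$$\frac{d}{ds}g_s=\sum_j(h_j-E_jh_j),\qquad g_s=sh_j+(1-s)E_jh_j\ge\min(s,1-s)(h_j+E_jh_j).$$
Since $u_j$ ignores coordinate $j$, we have $\mathbf E[u_j(h_j-E_jh_j)]=0$. Cauchy–Schwarz with weight $g_s$ now gives
$$\Big|\frac d{ds}\mathbf E[ug_s]\Big|=\Big|\sum_j\mathbf E[(u-u_j)(h_j-E_jh_j)]\Big|\le\frac{\sigma}{\sqrt{\min(s,1-s)}}\Big(\sum_j\Delta(h_j,E_jh_j)\Big)^{1/2}.$$
The densities $h_j$ and $E_jh_j$ arise from $g$ and $E_jg$ through the same Markov kernel. By data processing, $\sum_j\Delta(h_j,E_jh_j)\le\sum_j\Delta(g,E_jg)\le2\mathcal I(g)$. Integrate over $s$, using $\int_0^1\min(s,1-s)^{-1/2}ds=2\sqrt2$. ∎

*Proof of Lemma 4.2.* Suppose one of the two events has probability $e^{-\ell}>0$. Let $\nu$ be $p^{2k}$ conditioned on it, so that $\mathrm{KL}(\nu\|p^{2k})=\ell$. Let $g^b$ be the density of $X_b$ when $X\sim\nu$. Claim 4.3 and Jensen's inequality give $t\le4\sigma(\mathbf E_b[\mathcal I(g^b)])^{1/2}$. It remains to show that $\mathbf E_b[\mathcal I(g^b)]\le\ell$.

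For an index $a$ and a set $S$ of other indices, let $D(a\mid S)$ be the expected KL divergence from $p$ of the conditional law of $X_a$ given $X_S$, under $\nu$. By convexity, it is nondecreasing in $S$. With $S_b=\{(j,b_j):j\le k\}$,
$$\mathcal I(g^b)=\sum_jD\big((j,b_j)\mid S_b\setminus\{(j,b_j)\}\big).$$
The $j$th conditioning set does not depend on $b_j$. After averaging over $b$, we may therefore replace the first argument by $(j,1-b_j)$. Enlarging the conditioning sets gives
$$\mathbf E_b[\mathcal I(g^b)]\le\mathbf E_b\sum_jD\big((j,1-b_j)\mid S_b\cup\{(i,1-b_i):i<j\}\big)\le\ell,$$
where the last step is the chain rule. ∎

*Proof of Theorem 1.3.* The upper bound follows from Theorem 1.2. For the lower bound, let $m=\mathsf R^\otimes(\rho,1/3)$. Take $u$ from Lemma 4.1, form $v$ as in Lemma 4.2, and output YES if $v\ge1/2$. This tester uses $4m$ samples and has error $e^{-\Omega(1/\rho^2)}$. Majority voting gives $\mathsf H(e^{-1/\rho^2})=O(m)$. Corollary 6.2 below gives $\rho^{-2}=O(m)$. ∎

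## 5 Separating Replicability from High Probability

This section proves Theorem 1.4. Let $D=\lceil\rho^{-8}\rceil$, and let $n$ be an even integer of order $\rho^{-C}$ for a large constant $C$. The notation $O_\rho(\cdot)$ hides a fixed power of $1/\rho$, and $o(1)$ means $O_\rho(n^{-\Omega(1)})$. By the choice of $C$, such terms are smaller than any power of $\rho$ that we need. Plain $O(\cdot)$ hides only universal constants.

### 5.1 The Instance

We need two graphs. The first is a $D$-regular bipartite multigraph $\Gamma$, with $n$ vertices per side and $M=Dn$ edges, such that
$$\text{every set of }1\le k\le n^{2/3}\text{ vertices spans fewer than }2k\text{ edges.}\tag{4}$$
A union of $D$ random perfect matchings violates (4) with probability at most
$$\sum_{k\le n^{2/3}}\binom{2n}k\binom{Dk}{2k}(k/n)^{2k}\le\sum_{k\le n^{2/3}}O(D^2k/n)^k=o(1),$$
so $\Gamma$ exists. The second graph $\mathcal E$ is 3-regular with constant edge expansion (see [HLW06]). Its vertices are the $M$ edges of $\Gamma$.

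We use $N=\Theta(M)$ coordinates:

- one for each vertex of $\Gamma$;
- three, called $e_3,e_4,e_5$, for each edge $e$ of $\Gamma$;
- five, called $f_1,\dots,f_5$, for each edge $f$ of $\mathcal E$, with the convention $f_0=f_5$.

Let $e_1$ and $e_2$ be the left and right endpoints of $e$. We say that $e_j$ has *type* $j$. Each edge $f=\{e,e'\}$ of $\mathcal E$ has five *quadruples* $Q=(e_j,e'_j,f_{j-1},f_j)$, one for each $j\in[5]$. For $x\in\mathbb R^N$, write $x_e=\prod_{j=1}^5x_{e_j}$, and write $x_Q$ for the product of $x$ over the four entries of $Q$. For $s=\pm1$, let
$$\mathcal C_s=\{x\in\{\pm1\}^N:\ x_e=s\text{ for all }e,\ \ x_Q=1\text{ for all }Q\}.$$
For a sign vector $x$, the five values $x_Q$ belonging to $f=\{e,e'\}$ multiply to $x_ex_{e'}$. Conversely, if $x_e=x_{e'}$, then each value of $x_{f_5}$ extends uniquely to values of $x_{f_1},\dots,x_{f_4}$ that make all five equal to $1$.

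Let $K$ be a large universal constant, and set
$$\beta=\Big(\frac K{\rho M}\Big)^{1/10},\qquad\kappa=1-\exp(-1),\qquad b=\beta/\kappa.$$
For a sign vector $x$, define a distribution on $[N]\times\{\pm1\}$ by $p_x(i,y)=(1+bx_iy)/(2N)$. We call $i$ the *index* and $y$ the *label* of a sample. The property and distance are
$$\mathcal P=\{p_x:x\in\mathcal C_{+1}\},\qquad\epsilon=bn/N.$$

The distance $d_{TV}(p_x,p_{x'})$ is $b/N$ times the Hamming distance between $x$ and $x'$. Each coordinate occurs in at most $D$ of the $M$ products $x_e$, so $\mathcal C_{+1}$ and $\mathcal C_{-1}$ are at Hamming distance at least $n$. Thus $p_x$ is $\epsilon$-far from $\mathcal P$ for every $x\in\mathcal C_{-1}$.

### 5.2 Replicable Tester

Let $p$ be any distribution on $[N]\times\{\pm1\}$. In a batch of $\mathrm{Poi}(N)$ samples, let $Y_i$ be the label of the first sample with index $i$, or $0$ if there is none. The $Y_i$ are independent. Put $\theta_i=\mathbf E[Y_i]$ and $\kappa_i=\mathbf E|Y_i|$, and define
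$$G_1=\sum_{v\in V(\Gamma)}(\theta_v^2-\beta^2)^2,\qquad G_2=\sum_{i\in[N]}\big[(\theta_i^2-\beta^2)^2+(\kappa_i-\kappa)^2\big],$$
$$G_3=\sum_Q(\beta^4-\theta_Q),\qquad T=\sum_e\theta_e.$$
If $p=p_x\in\mathcal P$, then $\theta=\beta x$, all $G_j$ vanish, and $T>0$.

The summands of each $G_j$ have degree at most four. Using four independent batches for the factors gives unbiased estimators $\hat G_j$ with bounded summands. The summands of $\hat G_1$ are independent, as are those of $\hat G_2$. Each summand of $\hat G_3$ shares coordinates with $O(D)$ others. Hence $\mathbf{Var}[\hat G_j]\le\sigma_j^2$ for every $p$, with fixed values
$$\sigma_1=O(\sqrt n),\qquad\sigma_2=O(\sqrt M),\qquad\sigma_3=O_\rho(\sqrt M).$$
The first batch also gives the unbiased estimator $\hat T=\sum_eY_e$.

> **Algorithm 2: Test-Clusters**
>
> 1. Draw four batches of $\mathrm{Poi}(N)$ samples. Return NO if this would exceed $8N$ samples.
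> 2. Use the seed to draw $t$ uniformly from $[0,30/\rho]$.
> 3. Return YES if $\hat T>0$ and $\hat G_j\le t\sigma_j$ for $j=1,2,3$. Otherwise return NO.

Call $p$ *plausible* if $G_j\le30\sigma_j/\rho$ for $j=1,2,3$. The key point is that no plausible distribution has $T$ near zero.

**Lemma 5.1.** *If $p$ is plausible, then (i) $|T|\ge M\beta^5/2$; (ii) $\mathbf{Var}[\hat T]\le2M$; and (iii) if $T>0$, then $d_{TV}(p,\mathcal P)<\epsilon$.*

*Proof.* Let $x_i$ be the sign of $\theta_i$, chosen arbitrarily at zero, and write $\theta=\beta x+z$. Then $|z_i|\le1$ and $z_i^4\le(\theta_i^2-\beta^2)^2$. Since $O_\rho(\sqrt M)=o(M\beta^4)$, the bound on $G_2$ and Hölder's inequality give
$$\sum_i|z_i|^j=o(M\beta^j)\qquad\text{for }j=1,2,3,4.\tag{5}$$

*Part (i).* Expand $\theta_Q$ and $\theta_e$ in terms of $\beta x$ and $z$. Each coordinate occurs in $O(D)$ products. So the AM–GM inequality and (5) bound all terms that have between one and four factors of $z$, and we obtain
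$$G_3=\beta^4\sum_Q(1-x_Q)+o(M\beta^4),\qquad T=\beta^5\sum_ex_e+\sum_ez_e+o(M\beta^5).\tag{6}$$
By the bound on $G_3$, only $o(M)$ quadruples have $x_Q=-1$. Thus $x_e\ne x_{e'}$ on only $o(M)$ edges of $\mathcal E$. By expansion, there is a sign $s$ such that $x_e=s$ for all but $o(M)$ edges $e$.

To bound $\sum_ez_e$, let $U=\{v\in V(\Gamma):z_v^4>1/D\}$. Then $|U|\le DG_1\le n^{2/3}$. By (4), we can empty the graph induced on $U$ by repeatedly deleting a vertex of degree at most three. Charge each edge inside $U$ to the endpoint $v$ deleted first, noting that $z_{e_1}^4z_{e_2}^4\le z_v^4$. Every other edge has an endpoint outside $U$, so $z_{e_1}^4z_{e_2}^4\le z_v^4/D$ for its other endpoint $v$. Therefore
$$\sum_ez_{e_1}^4z_{e_2}^4\le4\sum_vz_v^4\le4G_1.$$
The coordinates $e_3,e_4,e_5$ belong to $e$ alone, so Hölder's inequality gives
$$\Big|\sum_ez_e\Big|\le(4G_1)^{1/4}G_2^{3/4}=O(\rho^{-1}n^{1/8}M^{3/8})=O(\sqrt M).$$
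The last step uses $n\le\rho^8M$. Since $M\beta^5=\sqrt{KM/\rho}$ and $K$ is large, (6) gives $sT\ge M\beta^5/2$.

*Part (ii).* For $e\ne e'$,
$$\mathbf{Cov}(Y_e,Y_{e'})=\mathbf{Cov}(Y_{e_1}Y_{e_2},Y_{e'_1}Y_{e'_2})\prod_{j=3}^5\theta_{e_j}\theta_{e'_j}.$$
This vanishes unless the edges share an endpoint, and its absolute value is at most $|\theta_{e_3}|$. By (5), $\mathbf{Var}[\hat T]\le M+2D\sum_i|\theta_i|=M+O_\rho(M\beta)\le2M$.

*Part (iii).* Here $s=1$. Flip $x_{e_5}$ wherever $x_e=-1$. Then reset $x_{f_1},\dots,x_{f_5}$ for each $f$ that has a violated quadruple. This changes $o(M)$ coordinates and produces a vector in $\mathcal C_{+1}$. So $d_{TV}(p_x,\mathcal P)=o(b)$.

It remains to compare $p$ with $p_x$. Write $p(i,y)=\lambda_i(1+w_iy)/(2N)$ with $|w_i|\le1$. Then $\kappa_i=1-\exp(-\lambda_i)$, $\theta_i=\kappa_iw_i$, and $\sum_i\lambda_i=N$. Hence
$$\sum_i|\lambda_i-1|=2\sum_i(1-\lambda_i)_+\le6\sum_i|\kappa_i-\kappa|,\qquad\kappa|w_i-bx_i|\le|\kappa_i-\kappa|+|z_i|.$$
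We have $\sum_i|\kappa_i-\kappa|\le\sqrt{NG_2}=o(M\beta)$. With (5), this gives
$$\|p-p_x\|_1\le\frac1N\sum_i\big(|\lambda_i-1|+|w_i-bx_i|\big)=o(b).$$
Since $\epsilon=\Theta(b/D)$, part (iii) follows. ∎

**Lemma 5.2.** *Algorithm 2 is $\rho$-replicable and has error at most $\rho/2$. Thus $\mathsf R(\rho,1/3)\le8N$.*

*Proof.* Define the *ideal answer* by running Step 3 with $T$ and $G_j$ in place of their estimates. It depends only on $p$ and $t$. It is YES for $p\in\mathcal P$. It is NO when $p$ is $\epsilon$-far, by Lemma 5.1(iii). So it suffices to show that a run differs from the ideal answer with probability at most $\rho/2$.

Step 1 stops with probability $o(1)$. For each $j$, the threshold $t\sigma_j$ separates $\hat G_j$ from $G_j$ with probability at most $\rho\,\mathbf E|\hat G_j-G_j|/(30\sigma_j)\le\rho/30$. If $p$ is not plausible and none of these events occurs, both answers are NO. If $p$ is plausible, Lemma 5.1 and Chebyshev's inequality show that $\hat T$ has the sign of $T$ except with probability $8/(M\beta^{10})=8\rho/K$. These probabilities sum to at most $\rho/2$. ∎

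### 5.3 High-Probability Lower Bound

Let $P_s$ be the law of $k$ samples from $p_x$, where $x$ is uniform in $\mathcal C_s$.

**Lemma 5.3.** *If $k\le N/\rho$, then $\mathrm{KL}(P_{+1}\|P_{-1})=O\big((k/N)^5/\rho\big)$.*

*Proof.* Generate the $j$th sample in three steps. Choose a uniform index $i_j$. Obtain a bit $u_j$ by flipping $x_{i_j}$ with probability $1/4$. Obtain the label by flipping $u_j$ with probability $(1-2b)/2$.

Condition on the indices, whose law does not depend on $s$. Replace the third step by a channel that reveals $u_j$ with probability $4b^2$ and otherwise erases it. This can only increase the divergence, by a standard argument [PW17]. Namely, replace one channel at a time, condition on all other outputs using the chain rule, and apply Fact 2.4. The right side of Fact 2.4 is exactly the divergence after erasure.

Now also condition on which samples are revealed. For $x$ uniform in $\mathcal C_s$, the coordinates of types 1 to 4 and the coordinates $f_5$ are independent uniform bits, which we call *free*. Every coordinate is a function of $s$ and at most nine free bits, and each free bit affects $O(D)$ coordinates. Join two revealed samples if their coordinates depend on a common free bit. The connected components are independent for each $s$, so their divergences add. A component with $c$ samples contributes at most $c\log3$, because each of its outcomes has probability between $(1/4)^c$ and $(3/4)^c$.

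Consider a component with at most five samples. If it misses some type $j$, it contributes zero, since negating all coordinates of type $j$ maps $\mathcal C_{+1}$ bijectively to $\mathcal C_{-1}$. Otherwise its indices are four free bits and some $e_5$, where $x_{e_5}=s\,x_{e_1}x_{e_2}x_{e_3}x_{e_4}$. The five bits are then independent and uniform for both values of $s$, unless the indices are exactly $e_1,\dots,e_5$.

Let $\omega=4b^2k/N=o(1)$. The expected number of components of this last form is at most $M\omega^5$. Every sample in a larger component lies in a connected set of six revealed samples, and the expected number of such sets is $O_\rho(N\omega^6)$. Hence
$$\mathrm{KL}(P_{+1}\|P_{-1})=O(M\omega^5)+O_\rho(N\omega^6)=O(Mb^{10})(k/N)^5=O\big((k/N)^5/\rho\big).\qquad∎$$

*Proof of Theorem 1.4.* A $k$-sample tester with error $e^{-1/\rho^2}$ distinguishes $P_{+1}$ from $P_{-1}$. By Fact 2.3 and Lemma 5.3, either $k>N/\rho$ or $(k/N)^5=\Omega(1/\rho)$. In both cases $k=\Omega(\rho^{-1/5}N)$. Lemma 5.2 completes the proof. ∎

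## 6 Sample Complexity Lower Bound for Independence

By Fact 2.5, it suffices to prove the lower bound in (1) with $L=\rho^{-2}$. We first set up a general argument and then apply it to the three terms, in reverse order.

### 6.1 Analysis Setup

**Lemma 6.1.** *Let $P,Q$ be distributions, and let $g_r$ be $[0,1]$-valued functions indexed by a random seed $r$. Let $h_r(t)$ be the mean of $g_r$ under $((1-t)P+tQ)^B$. If $\mathbf E_r[h_r(t)(1-h_r(t))]\le\xi$ for all $t\in[0,1]$, then*
$$\mathbf E_r[h_r(0)-h_r(1)]\le\xi\Big(2+9\sqrt{B\,\Delta(P,Q)}\Big).$$

*Proof.* The Fisher information of this family at $t$ is
$$B\int\frac{(dP-dQ)^2}{(1-t)\,dP+t\,dQ}\le\frac{B\Delta}{\min(t,1-t)}.$$
Since $\mathbf{Var}[g_r]\le1/4$, Cauchy–Schwarz gives $|h_r'(t)|\le\frac12\sqrt{B\Delta/\min(t,1-t)}$. By (2), the derivative of $\mathbf E_r[\psi(h_r(t))]$ has absolute value at most $3\xi\sqrt{B\Delta/\min(t,1-t)}$. This integrates to $6\sqrt2\,\xi\sqrt{B\Delta}$. Removing $\psi$ costs at most $\xi$ at each endpoint, again by (2). ∎

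Taking $g_r$ to be the tester and $\xi=\rho/2$ recovers a form of the coin lower bound of [ILPS22, HIK+24].

**Corollary 6.2.** *Let $p$ be a completeness instance and $q$ a soundness instance. A $k$-sample $\rho$-replicable tester with error $1/3$ satisfies $k\,\Delta(p,q)=\Omega(\rho^{-2})$. In particular, $k=\Omega(\rho^{-2})$.*

For random instances, split a finite domain into $B$ blocks of equal size. Each block receives a *state* $\theta$ from a finite set, which specifies an intensity for each of its cells. Let $W_\theta$ be the law of independent Poisson counts with these intensities. A vector of states $\vec\theta$ defines a distribution $p_{\vec\theta}$ by normalizing all the intensities. For priors $\pi_0,\pi_1$ on states, put $P=\mathbf E_{\pi_0}[W_\theta]$ and $Q=\mathbf E_{\pi_1}[W_\theta]$.

**Lemma 6.3.** *Let $A$ be a $k$-sample $\rho$-replicable tester with error $1/3$. Suppose that:*

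*(a) the total intensity is always at least $2k$;*

*(b) $d_{TV}(W_\theta,W_{\theta'})\le2/3$ for all states $\theta,\theta'$;*

*(c) i.i.d. states from $\pi_0$ always give a completeness instance, and i.i.d. states from $\pi_1$ give a soundness instance with probability at least $0.95$.*

*Then $B\,\Delta(P,Q)=\Omega(\rho^{-2})$.*

*Proof.* Given the counts, order the points uniformly at random. Let $g_r$ be the probability that $A(\cdot\,;r)$ outputs YES on the first $k$ points, with $g_r=0$ if there are fewer. By (a) and Corollary 6.2, there are fewer than $k$ points with probability at most $e^{-k/4}\le\rho/2$. Otherwise the first $k$ points are i.i.d. from $p_{\vec\theta}$. Writing $\mu_r=\mathbf E[g_r\mid\vec\theta]$, replicability gives $\mathbf E_r[\mu_r(1-\mu_r)]\le\rho$ for every $\vec\theta$. In the notation of Lemma 6.1, condition (c) gives $\mathbf E_r[h_r(0)-h_r(1)]\ge1/4$.

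Fix $t$, and draw the states i.i.d. from $(1-t)\pi_0+t\pi_1$. For one block, let $X,X'$ be independent draws from $W_\theta$ given $\theta$, and define $\mathcal K\phi(x)=\mathbf E[\phi(X')\mid X=x]$. This operator is self-adjoint, positive semidefinite, and of finite rank. By (b), it contracts $\sup\phi-\inf\phi$ by a factor $2/3$. Its eigenvalues on mean-zero functions therefore lie in $[0,2/3]$. The same holds for $\mathcal K^{\otimes B}$; this is the tensorization of maximal correlation [Wit75]. Consequently, with $h_r=h_r(t)$,
$$\mathbf{Var}[\mu_r]\le\tfrac23\mathbf{Var}[g_r]\le\tfrac23h_r(1-h_r),$$
and so
$$\mathbf E_{\vec\theta}[\mu_r(1-\mu_r)]=h_r(1-h_r)-\mathbf{Var}[\mu_r]\ge\tfrac13h_r(1-h_r).$$
Lemma 6.1 now applies with $\xi=3\rho$. ∎

### 6.2 Lower Bounds for Third and Second Terms

Fix a $k$-sample $\rho$-replicable independence tester with error $1/3$. By leaving a row or column unused, we may assume that $n_1$ and $n_2$ are even. A distribution at distance at least $3\epsilon$ from the product of its marginals is $\epsilon$-far from every product, by the triangle inequality.

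Let $\tau=30\epsilon$, and tile the domain by $2\times2$ squares. To *perturb a square with sign $s$* is to multiply its diagonal cells by $1+s\tau$ and its other two cells by $1-s\tau$. On a square of equal weights, this preserves row and column sums.

For the third term, let $p$ be uniform and obtain $q$ by perturbing every square. Then $d_{TV}(p,q)=\tau/2$ and $\Delta(p,q)\le\tau^2$. Corollary 6.2 gives
$$k=\Omega(\epsilon^{-2}\rho^{-2}).\tag{7}$$

For the second term, the blocks are the $B=n_1n_2/4$ squares. State $s\in\{0,\pm1\}$ gives each cell intensity $\lambda=2k/(n_1n_2)$ and then perturbs the square with sign $s$. Let $\pi_0$ be the point mass at $0$, and let $\pi_1$ be uniform on $\pm1$. Conditions (a) and (c) hold. With $y=4\lambda\tau^2$, the Poisson generating function gives
$$\mathbf E_{W_0}\Big[\frac{W_s}{W_0}\cdot\frac{W_{s'}}{W_0}\Big]=e^{yss'}.$$

Suppose $y\le1/5$. Then $d_{TV}(W_s,W_0)\le\frac12\sqrt{e^y-1}\le1/4$, so (b) holds. Also $\Delta(P,Q)\le\chi^2(Q\|P)=\cosh y-1\le y^2$. Lemma 6.3 gives $By^2=\Omega(\rho^{-2})$, that is,
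$$k=\Omega\big(\sqrt{n_1n_2}\,\epsilon^{-2}\rho^{-1}\big).\tag{8}$$
If instead $y>1/5$, then $k=\Omega(n_1n_2/\epsilon^2)$. The geometric mean of this bound and (7) is again (8).

### 6.3 Lower Bound for First Term

We must show that
$$k^3=\Omega\big(n_1^2n_2\,\epsilon^{-4}\rho^{-2}\big).\tag{9}$$
If $k>n_1/16$, this follows on multiplying by the square of (8). So assume that $\lambda:=4k/n_1\le1/4$.

The blocks are now the $B=n_1/2$ pairs of rows, each containing $S=n_2/2$ squares. Under both priors, a block is *heavy* with probability $\lambda$, in which case it has total intensity $1$, spread evenly. Otherwise it is *light* and has total intensity $\lambda$, spread evenly. Under $\pi_1$ only, the squares of each light block are then perturbed with independent uniform signs.

Condition (a) holds because $B\lambda=2k$. Condition (b) holds because every block is empty with probability at least $1/e$. For (c), all rows are constant under $\pi_0$, so the distribution is a product. Under $\pi_1$, there are at most $4k\le B/2$ heavy blocks, except with probability $e^{-2k/3}\le0.05$. The light blocks then carry at least a fifth of the mass, so the distance to the product of the marginals is at least $\tau/10=3\epsilon$.

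It remains to bound $\Delta(P,Q)$. Condition on a light block containing $\ell$ points. The $\chi^2$ divergence between their laws under $\pi_1$ and $\pi_0$ is
$$\chi_\ell=\mathbf E[(1+\tau^2R)^\ell]-1,$$
where $R$ is the average of $S$ independent uniform signs. Since $\mathbf E[R]=0$ and $\mathbf E|R|^j\le1/S$ for $j\ge2$, we have $\chi_0=\chi_1=0$ and $\chi_\ell\le2^\ell\tau^4/S$.

A block is light and contains $\ell$ points with probability at most $\lambda^\ell/\ell!$. Under $P$, a block contains $\ell$ points with probability at least $\lambda/(e\,\ell!)$, and these points are uniform. Heavy blocks cancel in $Q-P$. Therefore
$$\Delta(P,Q)\le\chi^2(Q\|P)\le\sum_{\ell\ge2}\frac{(\lambda^\ell/\ell!)^2}{\lambda/(e\,\ell!)}\cdot\frac{2^\ell\tau^4}S=O\Big(\frac{\lambda^3\tau^4}S\Big).$$
Thus $B\,\Delta(P,Q)=O\big(k^3\epsilon^4/(n_1^2n_2)\big)$, and Lemma 6.3 gives (9). Together, (7), (8), and (9) complete the proof of Theorem 1.6. ∎
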